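\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tg}{\tilde g}
\newcommand{\tna}{\tilde\nabla}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Res}{Res}
\newcommand{\step}[2]{\medskip\noindent{\bf (#1)}. \emph{#2}\par\nopagebreak\smallskip\noindent\ignorespaces}

\begin{document}

\title{Commuting affinors and 2D Hamiltonian operators of Dubrovin--Novikov type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov, Lorenzoni and Savoldi proved that Mokhov's conditions for a 2D Hamiltonian operator with metrics $g,\tg$ hold precisely when $\tg$ is a linear Killing tensor of $g$ with zero Nijenhuis torsion. We give a short, self-contained proof. It rests on one observation: the Killing equation for the affinor $L=\tg g^{-1}$ says that the connection with coefficients $L^{-1}\nabla L$ preserves $\tg$, and this connection is symmetric exactly when $L$ commutes with its derivatives. The same commutation property shows that linearity is automatic when both metrics are flat, and it gives short proofs of the splitting lemma and of the canonical forms for a Jordan block with non-constant eigenvalue. When the number of components is $1$ modulo $3$, these forms require an additional parameter.
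\end{abstract}

\tableofcontents

\section{Introduction}

The geometric theory of Poisson brackets of hydrodynamic type goes back to Dubrovin and Novikov \cite{DN1,DN2}. With one spatial variable, a non-degenerate bracket of this type is the same thing as a flat metric on the space of fields ${\bf u}=(u^1,\dots,u^n)$. With two spatial variables there are two flat contravariant metrics $g,\tg$, and the operator reads
\begin{equation}\label{Ham}
P^{ij}=g^{ij}\frac{d}{dx}-g^{is}\Gamma^j_{sk}u^k_x+\tg^{ij}\frac{d}{dy}-\tg^{is}\tilde\Gamma^j_{sk}u^k_y .
\end{equation}
Here $\Gamma,\tilde\Gamma$ are the Christoffel symbols of the Levi-Civita connections $\nabla,\tna$ of $g,\tg$. Throughout, metrics are non-degenerate and of arbitrary signature, and all statements are local. The Jacobi identity ties the two metrics together through the obstruction tensor
$$
T^i_{jk}=\tilde\Gamma^i_{jk}-\Gamma^i_{jk},\qquad T^{ijk}=g^{ir}\tg^{ks}T^j_{rs}.
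$$
The complete set of constraints is due to Mokhov.

\begin{theorem}[\cite{M1}, see also \cite{M3}]\label{Mok}
For flat metrics $g$ and $\tg$, the operator \eqref{Ham} is Hamiltonian if and only if
\begin{gather}
T^{ijk}=T^{kji},\label{T1}\\
T^{ijk}+T^{jki}+T^{kij}=0,\label{T2}\\
T^{ijs}T^r_{st}=T^{irs}T^j_{st},\label{T3}\\
\nabla T^{ijk}=0,\label{T4}\\
\tna T^{ijk}=0.\label{T5}
\end{gather}
\end{theorem}

Ferapontov, Lorenzoni and Savoldi \cite{FLS} replaced these relations by three conditions on the affinor $L^i_j=\tg^{ik}g_{kj}$, and built their classification on this result. Two of the three conditions were already known to be necessary \cite{DN2,M1,M3}; the Killing condition was their discovery. Their proof imports from Mokhov's theory of compatible metrics \cite{M2} the equivalence of \eqref{T1} with the vanishing of the Nijenhuis torsion. It then obtains the flatness of $\tg$ by expanding the torsion in contravariant Christoffel symbols. We know of no other proof in the literature.

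The proof given below writes down the connection of $\tg$ explicitly. It needs only the uniqueness of the Levi-Civita connection and the equality of mixed partial derivatives. Theorem \ref{Mok} is used only to phrase consequences in terms of Hamiltonian operators. All comments on \cite{FLS} refer to the arXiv text of December 2013.

\section{Summary of the main results}

Our main purpose is to prove the following theorem.

\begin{theorem}[{\cite[Theorem 2]{FLS}}]\label{main}
Let $g$ be a flat metric and $\tg$ an arbitrary metric. Relations \eqref{T1}--\eqref{T5} hold if and only if
\begin{enumerate}
\item $\tg$ is linear in the flat coordinates of $g$, that is, $\nabla^2\tg=0$;
\item the affinor $L=\tg g^{-1}$ has zero Nijenhuis torsion;
\item $\tg$ is a Killing bivector of $g$: $\ \nabla^i\tg^{jk}+\nabla^j\tg^{ki}+\nabla^k\tg^{ij}=0$.
\end{enumerate}
Moreover, these three conditions force $\tg$ to be flat.
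\end{theorem}

The proof is in Section \ref{sec_main}. Its central point is that, for a Killing bivector, condition 2 means that $L$ commutes with its derivatives. The argument also gives a sharper criterion in the setting of Theorem \ref{Mok}.

\begin{corollary}
If both metrics are flat, then \eqref{T1} and \eqref{T2} imply \eqref{T3}--\eqref{T5}. Equivalently, conditions 2 and 3 imply condition 1.
\end{corollary}

The remaining sections are applications, and are not needed for Theorem \ref{main}. In Section \ref{sec_split} we reprove the splitting lemma of \cite{FLS}. In Section \ref{sec_Jordan} we treat a single Jordan block. Following \cite{FLS}, put
$$
\mu^{(n;k)ij}=[3(i+j)-2(n+2-k)]\,u^{i+j-1+k},\qquad u^m=0\ \text{ for } m>n .
$$

\begin{theorem}\label{Jordan}
Suppose that \eqref{Ham} is Hamiltonian and that $L$ is a single $n\times n$ Jordan block with non-constant eigenvalue. Put $a=(n-1)/3$. In suitable coordinates $g^{ij}=\pm\delta^{i+j,n+1}$ and, with the same sign,
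$$
\tg^{ij}=\pm\begin{cases}
\mu^{(n;0)ij} & \text{if } a\notin\mathbb Z,\\[2pt]
\mu^{(n;0)ij}+\kappa\,\mu^{(n;a)ij}+\nu\,\delta^{i+j,2a+2} & \text{if } a\in\mathbb Z,
\end{cases}
$$
where $\kappa$ and $\nu$ are constants.
\end{theorem}

For $a\notin\mathbb Z$ this is Theorem 4 of \cite{FLS}. For $a\in\mathbb Z$ it corrects that theorem, which has $\nu=0$ for $n\ge7$, and has $\nu=1$ with an added multiple of $g$ for $n=4$. Section \ref{sec_nu} exhibits operators that those forms miss.

\section{Killing tensors commuting with their derivatives: proof of Theorem \ref{main}}\label{sec_main}

We work in flat coordinates of $g$, and use $g=\la\cdot,\cdot\ra$ to identify vectors with covectors. The letters $X,Y,Z,W$ denote constant fields; tensorial identities may of course be applied to arbitrary ones. Put $L_X=\partial_XL=X^r\partial_rL$. Then $\tg(Y,Z)=\la LY,Z\ra$, and the affinors $L$, $L_X$ are self-adjoint.

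Define affinors $M_Y$ by $(M_YX)_s=Y_jT^j_{rs}X^r$. Regarding $Y$ as a covector, we have
\begin{equation}\label{defM}
\tna_XY=-M_YX,\qquad T(X,Y,Z):=T^{ijk}X_iY_jZ_k=\la LM_YX,Z\ra .
\end{equation}
Since $\tna$ is the only symmetric connection preserving $\tg$, the $M_Y$ form the only family of self-adjoint affinors, linear in $Y$, such that
\begin{equation}\label{LC}
\la L_XY,Z\ra+\la LM_YX,Z\ra+\la LM_ZX,Y\ra=0 .
\end{equation}
The Killing condition is the same equation with $L_Y$ in place of $LM_Y$:
\begin{equation}\tag{K}\label{K}
\la L_XY,Z\ra+\la L_YX,Z\ra+\la L_ZX,Y\ra=0 .
\end{equation}
We shall combine it with the commutation condition
\begin{equation}\tag{C}\label{C}
[L_X,L]=0\quad\text{for all }X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\leavevmode

\step{a}{Relations \eqref{T1}, \eqref{T2} together are equivalent to \eqref{K}, \eqref{C}. When they hold,}
\begin{equation}\label{key}
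M_Y=L^{-1}L_Y,\qquad\text{that is,}\qquad T(X,Y,Z)=\la L_YX,Z\ra .
\end{equation}
Assume \eqref{K} and \eqref{C}. The affinors $L^{-1}L_Y$ are self-adjoint by \eqref{C} and solve \eqref{LC} by \eqref{K}, so \eqref{key} holds by uniqueness. Now \eqref{T1} is the self-adjointness of $L_Y$, and \eqref{T2} is \eqref{K}.

Conversely, \eqref{LC}, \eqref{T1} and \eqref{T2} give
$$
\la L_YX,Z\ra=-T(Y,X,Z)-T(Y,Z,X)=T(X,Y,Z),
$$
which is \eqref{key}. So \eqref{LC} turns into \eqref{K}, and the self-adjointness of $M_Y=L^{-1}L_Y$ gives \eqref{C}.

\step{b}{Under \eqref{K}, the Nijenhuis torsion vanishes if and only if \eqref{C} holds.}
The torsion is $N(X,Y)=L_{LX}Y-L_{LY}X-LL_XY+LL_YX$. By \eqref{K},
$$
\la L_{LX}Y,Z\ra=-\la L_YLX,Z\ra-\la L_ZLX,Y\ra ,
$$
and likewise with $X,Y$ interchanged. In terms of the skew-adjoint affinors $C_X=[L_X,L]$ we get
$$
\la N(X,Y),Z\ra=\la C_XY,Z\ra+\la C_YZ,X\ra-\la C_ZX,Y\ra .
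$$
Hence $\la N(X,Y),Z\ra+\la N(Z,X),Y\ra=2\la C_XY,Z\ra$. These two formulae show that $N=0$ if and only if $C=0$.

\medskip
By (a) and (b), relations \eqref{T1}, \eqref{T2} are equivalent to conditions 2 and 3. We assume them from now on. It remains to show that \eqref{T3} then holds, that \eqref{T4} and \eqref{T5} are each equivalent to linearity, and that linearity implies flatness.

\step{c}{Relation \eqref{T3} holds.}
Differentiating \eqref{C} gives $[\partial_Y\partial_XL,L]+[L_X,L_Y]=0$. The first term is symmetric in $X,Y$ and the second is skew, so $[L_X,L_Y]=0$. Thus $L^{-1}$, $L_Y$, $L_Z$ are commuting self-adjoint affinors, and
\begin{equation}\label{Q}
T(X,Y,M_ZW)=\la LM_YX,M_ZW\ra=\la L^{-1}L_YL_ZX,W\ra
\end{equation}
is symmetric in $Y,Z$ and also in $X,W$. The symmetry in $Y,Z$ is \eqref{T3}.

\step{d}{Each of \eqref{T4}, \eqref{T5} is equivalent to the linearity of $\tg$.}
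For \eqref{T4} this is immediate from \eqref{key}. Next, put $U=M_YW$. By \eqref{defM}, \eqref{T1} and \eqref{T3},
\begin{align*}
(\tna_WT-\nabla_WT)(X,Y,Z)&=T(M_XW,Y,Z)+T(X,U,Z)+T(X,Y,M_ZW)\\
&=T(Z,X,U)+T(X,U,Z)+T(U,Z,X).
\end{align*}
This is zero by \eqref{T2}, so \eqref{T5} is equivalent to \eqref{T4}.

\step{e}{If $\tg$ is linear, then it is flat.}
Since $\tna$ preserves $\tg$, formulae \eqref{defM} give
$$
\tg(\tna_W\tna_XY,Z)=-\partial_WT(X,Y,Z)-\la LM_YX,M_ZW\ra .
$$
The last term is symmetric in $X,W$ by \eqref{Q}. The curvature of $\tna$ is therefore
\begin{equation}\label{curv}
\tg\big([\tna_W,\tna_X]Y,Z\big)=\partial_XT(W,Y,Z)-\partial_WT(X,Y,Z),
\end{equation}
and it vanishes when $\tg$ is linear, because $T$ is then constant.
\end{proof}

\begin{proof}[Proof of the Corollary]
Assume \eqref{T1}, \eqref{T2} and the flatness of $\tg$. By \eqref{key} and \eqref{curv}, the expression $\partial_Y\la L_XW,Z\ra$ is symmetric in $X,W$. It is also symmetric in $W,Z$, hence in all three of $X,W,Z$. Its cyclic sum vanishes by \eqref{K}, so it is zero. Thus $\tg$ is linear, and Theorem \ref{main} applies.
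\end{proof}

\begin{remark}
Several ingredients have counterparts in \cite[Section 3]{FLS}. A relation equivalent to \eqref{key} is derived there from \eqref{T1} and the Killing condition. The sum of two permuted torsions used in (b) appears there in terms of Christoffel symbols, and (d) is essentially the argument given there for dropping \eqref{T5}. What we add is the use of \eqref{key} to \emph{construct} the connection, with \eqref{C} as its symmetry condition. This removes the appeal to \cite{M2}, and reduces \eqref{T3} and flatness to a single differentiation.

For linear $\tg$, the relation $[L_X,L_Y]=0$ is the familiar commutativity of right multiplications in the associated Novikov algebra \cite{GD,BN}. The compatibility of that algebra with $g$ is the invariance property of quadratic Novikov algebras \cite{HBG,DH}.
\end{remark}

\section{The splitting lemma}\label{sec_split}

The next statement is proved in \cite{FLS} by means of the Bolsinov--Matveev splitting of affinors with zero Nijenhuis torsion \cite{BM}. Condition \eqref{C} gives it directly.

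\begin{lemma}
Suppose that \eqref{Ham} is Hamiltonian and that, in some frame, $L$ consists of two diagonal blocks with disjoint spectra. Then $P$ is a direct sum of two Hamiltonian operators having these blocks as their affinors.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projector onto the first block along the second. At each point $\Pi$ is a polynomial in $L$. So it is self-adjoint and commutes with everything that commutes with $L$, in particular with $L_X$. Differentiating $[\Pi,L]=0$, we find that $\partial_X\Pi$ commutes with $L$, and hence with $\Pi$. Differentiating $\Pi^2=\Pi$ now gives $(1-2\Pi)\partial_X\Pi=0$. Since $(1-2\Pi)^2=1$, the projector $\Pi$ is constant.

Its image and kernel are therefore constant orthogonal subspaces, preserved by $L$ and by all $L_X$. If $X$ lies in one of them and $Y,Z$ lie in the other, \eqref{K} reduces to $\la L_XY,Z\ra=0$. Thus, in adapted flat coordinates, each block of $\tg$ depends only on its own variables. Each block inherits linearity, \eqref{K} and \eqref{C}, and so defines a Hamiltonian operator.
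\end{proof}

\section{The single Jordan block case}\label{sec_Jordan}

Let $n\ge2$ and $\cR=\mathbb R[t]/(t^n)$. We identify $\mathbb R^n$ with $\cR$ by writing $u=\sum_iu^it^{n-i}$, and put
\begin{equation}\label{pair}
\la p,q\ra=\Res\,pq\,t^{-n}dt,\qquad D_hu=\big[(n-1)h-th'\big]u-3h\,tu' ,
\end{equation}
where $h\in\cR$ and a prime denotes $d/dt$. Truncated polynomials and their derivations were used by Strachan \cite{S} to construct multidimensional brackets. Here condition \eqref{C} forces them to appear.

\begin{example}
The covector $du^i$ corresponds to $t^{i-1}$. So if an affinor is multiplication by $p\in\cR$, the $(i,j)$ entry of its bivector is the coefficient of $t^{n+1-i-j}$ in $p$. In particular, $p=t^k$ gives $\delta^{i+j,n+1-k}$, while
$$
p=D_{t^k}u=\sum_m(3m-2n-1-k)\,u^mt^{n-m+k}
$$
gives $\mu^{(n;k)}$. The affinor $D_1u$ is that of Mokhov's operator \cite{M1}.
\end{example}

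\subsection{Proof of Theorem \ref{Jordan}}

We first find all the operators, and then normalise them by changing the variable $t$.

\begin{proposition}\label{model}
Suppose that \eqref{Ham} is Hamiltonian and that $L$ is a single Jordan block at some point. Up to the sign of $P$, there are flat coordinates in which $g$ is the pairing \eqref{pair} and $L(u)$ is multiplication by $\ell+D_hu$, with constant $\ell,h\in\cR$. Conversely, every such pair defines a Hamiltonian operator wherever $L$ is invertible.
\end{proposition}

\begin{proof}
Take the given point as the origin. A cyclic vector identifies $\mathbb R^n$ with $\cR$ in such a way that the nilpotent part of $L(0)$ is multiplication by $t$. As this operator is self-adjoint, $g(p,q)=\Res\,wpq\,t^{-n}dt$ for some $w\in\cR$, and $w(0)\ne0$ by non-degeneracy. Changing the sign of $P$ if necessary, we may assume $w(0)>0$. Multiplying the cyclic vector by $w^{-1/2}$, we achieve $w=1$.

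By linearity $L(u)=L(0)+L_u$. By \eqref{C}, each $L_X$ commutes with $t$, so it is multiplication by an element $DX\in\cR$, with $D$ linear. Condition \eqref{K} becomes
$$
D^*(YZ)+Z\,DY+Y\,DZ=0,
$$
where $D^*$ is the adjoint of $D$. Subtract the same equation written for the pair $(YZ,1)$. The result says that $D-c$ is a derivation of $\cR$, where $c=D1$. A derivation annihilates $t^n=0$, so it maps $t$ into $t\cR$. Hence $D=c-3h\,t\,d/dt$ for some $h\in\cR$.

For any $D$ of this form, put $F=XYZ$. Since $\la h,tF'\ra+\la th',F\ra=(n-1)\la h,F\ra$, the left-hand side of \eqref{K} equals
$$
3\la c,F\ra-3\la h,tF'\ra=3\la c-(n-1)h+th',F\ra .
$$
Thus \eqref{K} holds exactly when $D=D_h$. This also proves the converse, because linearity and \eqref{C} are evident for $\ell+D_hu$.
\end{proof}

The eigenvalue of $L$ is $\ell(0)+(n-1)h(0)u^n$, so under the hypothesis of Theorem \ref{Jordan} we have $h(0)\ne0$. Replacing $u$ by $-u$ if necessary, we assume $h(0)>0$. Lift $h,\ell,u$ to formal power series and put
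$$
\theta=h^{-2/3}t^{-a-1}dt,\qquad \phi=h^{1/3}t^{-a}u .
$$
Since $n=3a+1$, formulae \eqref{pair} take the form
\begin{equation}\label{inv}
\la u,u\ra=\Res\,\phi^2\theta,\qquad D_hu=-3\,d\phi/\theta .
\end{equation}

\begin{lemma}\label{subst}
Let a formal substitution $t=\gamma s+\cdots$, $\gamma>0$, transform $\theta$ into $H(s)^{-2/3}s^{-a-1}ds$. Then a linear change of the coordinates $u^i$ preserves $g$ and replaces $h,\ell$ by $H$, $\ell(t(s))$.
\end{lemma}

\begin{proof}
Define $U(s)$ by $\phi=H^{1/3}s^{-a}U$, where $t^{-a}$ is expanded as $s^{-a}(t/s)^{-a}$. Then $U$ is $u(t(s))$ times a fixed invertible power series. So $u\mapsto U$ is a linear isomorphism of the truncated rings, and it carries multiplication by $p(t)$ to multiplication by $p(t(s))$. The right-hand sides in \eqref{inv} do not depend on the choice of the formal variable, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Jordan}]
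We apply Lemma \ref{subst} repeatedly. The substitution $t=\gamma s$ gives $H(0)=\gamma^{3a/2}h(0)$, so we may take $h(0)=1$. The substitution $t=s+\beta s^{k+1}$ then gives
$$
H(s)=h(s)+\tfrac32(a-k)\beta s^k+O(s^{k+1}).
$$
Taking $k=1,\dots,n-1$ in turn, we remove every term $t^k$ of $h$ with $k\ne a$. This is the classical formal normalisation of a differential in one variable, and it takes the place of the Lie series in \cite{FLS}.

Finally, a translation of $u$ by $u_0$ adds $D_hu_0$ to $\ell$, and
$$
D_ht^k=3(a-k)t^k+O(t^{k+1}).
$$
Taking $k=0,\dots,n-1$ in turn, we remove every term $t^k$ of $\ell$ with $k\neq a$. We are left with $h=1$, $\ell=0$ if $a\notin\mathbb Z$, and with $h=1+\kappa t^a$, $\ell=\nu t^a$ if $a\in\mathbb Z$. By the Example, these are the stated forms.
\end{proof}

\subsection{The additional parameter}\label{sec_nu}

Let $a\in\mathbb Z$. The two parameters are residues: $\Res\theta=-\frac23\kappa$ and $\Res\,(\ell+D_hu)\theta=\nu$. To see that the second cannot be omitted, consider
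$$
g^{ij}=\delta^{i+j,n+1},\qquad \tg^{ij}=\mu^{(n;0)ij}+\nu\,\delta^{i+j,2a+2},\qquad \nu\ne0 .
$$
By Proposition \ref{model}, this pair defines a Hamiltonian operator for $u^n\ne0$. The eigenvalue of $L$ is $(n-1)u^n$. The coefficient of $t$ in $L$ is $(n-4)u^{n-1}$ if $n\ge7$, and $\nu$ if $n=4$. So $L$ is a single Jordan block at a generic point.

Let $n\ge7$. The entries of $\tg$ with $i+j=2a+2$ are identically equal to $\nu$. Hence $\tg$, viewed as an affine function on all of $\mathbb R^n$, has no zero. Changes of flat coordinates are affine, so they preserve this property. But $\pm(\mu^{(n;0)}+\kappa\mu^{(n;a)})$ vanishes at the origin. Our pair therefore cannot be brought to the form listed in \cite{FLS}.

Let $n=4$. For $\tg^{ij}=\mu^{(4;0)ij}+\kappa\mu^{(4;1)ij}+\nu\delta^{i+j,4}+\lambda g^{ij}$, the eigenvalue is $\sigma=\lambda+3u^4$, and
$$
\la(L-\sigma)^3X,X\ra=\tfrac19(\nu+2\kappa u^4)^3\,\big(d\sigma(X)\big)^2 .
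$$
The factor $\frac19(\nu+2\kappa u^4)^3$ is a scalar invariant, and changing the signs of the metrics can only change its sign. For the forms in \cite{FLS}, where $\nu=1$, it is either non-constant or equal to $\pm\frac19$. For $\kappa=0$, $\nu=2$ it equals $\frac89$, so no change of the dependent variables brings this operator to one of those forms.

\section{Concluding remarks}

By Theorem \ref{main} and condition \eqref{C}, a non-degenerate 2D Hamiltonian operator amounts to an affine family $L(u)$ of mutually commuting self-adjoint matrices, invertible on the domain considered, that satisfies the linear equation \eqref{K}.

\begin{enumerate}
\item For a single Jordan block, the commutant of $L(0)$ is the algebra $\cR$, and \eqref{K} reduces to finding its derivations. For several blocks with a common eigenvalue the commutant is not commutative. We have not treated this case, nor revisited the low-dimensional lists of \cite{FLS}.
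\item Proposition \ref{model} also covers a Jordan block with constant eigenvalue, which corresponds to $h(0)=0$. It would be interesting to describe the invariants of that case in terms of the pair $(\theta,\ell)$.
\end{enumerate}

\end{document}
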